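\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bM{\mathbb{M}}
\def\bC{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cK{\mathcal{K}}
\def\cV{\mathcal{V}}
\def\Tr{\mathrm{Tr}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\diag{\mathrm{diag}}
\def\chao{\mathrm{chao}}
\def\near{\mathrm{near}}
\def\Re{\mathrm{Re}\,}
\def\tSG{\widetilde{SG}}
\def\tF{\widetilde F}

\begin{document}
\allowdisplaybreaks

\centerline{\LARGE The sharp matrix Young inequality and the exact ranges}
\medskip
\centerline{\LARGE of quasi-arithmetic-geometric mean inequalities}
\bigskip
\begin{center}
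Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $0<\alpha<1$ and $p,q>0$, Hiai asked when the R\'enyi mean $R_{\alpha,p}$, or one of the two quasi
spectral geometric means, is dominated by the quasi-arithmetic mean
$\cA_{\alpha,q}(A,B)=((1-\alpha)A^q+\alpha B^q)^{1/q}$ in various matrix orderings. We give the necessary
and sufficient condition on $p,q,\alpha$ in every case that he left open. In particular, the entrywise
eigenvalue inequality between $R_{\alpha,p}$ and $\cA_{\alpha,q}$ holds if and only if
$q\ge\alpha(1-\alpha)p$. Equivalently, for $a,b>0$ the singular value inequality
\[
s_k(A^aB^b)\le\lambda_k\Bigl(\frac{aA+bB}{a+b}\Bigr)^{a+b}
\]
holds for all positive semidefinite $A,B$ and all $k$ if and only if $2ab\le a+b$. This contains Ando's matrix
Young inequality and Drury's solution of the Bhatia--Kittaneh problem, and it proves a conjecture of Lin.
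We also settle the corresponding questions for the quasi-harmonic mean.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification:} 15A42, 15A45, 47A64

\medskip\noindent
{\it Keywords and phrases:} matrix Young inequality, quasi matrix mean, R\'enyi mean, spectral geometric
mean, entrywise eigenvalue order, near order, weak majorization, trace inequality
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{Sec-1}

Throughout the paper $0<\alpha<1$ and
\[
\beta:=1-\alpha.
\]
The scalar inequality $a^\beta b^\alpha\le\beta a+\alpha b$ has many matrix versions, because both the
product and the order can be read in several ways. For the weighted geometric mean of Kubo and Ando
\cite{KA} it holds in the Loewner order. For the ordinary product one compares singular values $s_k$ and
eigenvalues $\lambda_k$, both arranged decreasingly. Ando's matrix Young inequality \cite{An} is
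\begin{align}\label{F-1.1}
s_k(A^\beta B^\alpha)\le\lambda_k(\beta A+\alpha B),\qquad A,B\ge0.
\end{align}
Bhatia and Kittaneh \cite{BK} asked whether
\begin{align}\label{F-1.2}
s_k(AB)^{1/2}\le\lambda_k\Bigl(\frac{A+B}2\Bigr),
\end{align}
and Drury \cite{Dr} proved this twelve years later. Lin \cite{Li} simplified Drury's proof and conjectured
the weighted version
\begin{align}\label{F-1.3}
s_k(A^{2\beta}B^{2\alpha})^{1/2}\le\lambda_k(\beta A+\alpha B).
\end{align}
We know of no earlier proof of \eqref{F-1.3}.

These inequalities belong to a family studied systematically by Hiai \cite{Hi1}. He compared the
quasi-arithmetic mean $\cA_{\alpha,q}(A,B):=(\beta A^q+\alpha B^q)^{1/q}$ with five means of geometric type,
in orderings ranging from the Loewner order to the comparison of traces (see Section \ref{Sec-2} for the
definitions). For the Log-Euclidean mean and the quasi geometric mean he found the exact ranges of
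parameters. Gaps remained for the R\'enyi mean
\[
R_{\alpha,p}(A,B):=\bigl(A^{\beta p/2}B^{\alpha p}A^{\beta p/2}\bigr)^{1/p}
\]
and for the two quasi spectral geometric means $SG_{\alpha,p}$ and $\tSG_{\alpha,p}$; see
\cite[Problems 4.15, 4.31, 4.39]{Hi1}. For example, the entrywise eigenvalue inequality
$R_{\alpha,p}\le_\lambda\cA_{\alpha,q}$ was shown to hold for $q\ge p/2$ and to fail for $q<\alpha\beta p$.
Here \eqref{F-1.1} is the case $(p,q)=(2,1)$ and \eqref{F-1.3} is the case $(p,q)=(4,1)$. Hiai singled out the
question whether $q\ge p/2$ is necessary, that is, whether \eqref{F-1.1} is best possible. For $\alpha=1/2$,
Drury's theorem already shows that it is not.

The purpose of this paper is to close all of these gaps.

\begin{theorem}\label{T-1.1}
Let $p,q>0$. The inequality $\cM_{\alpha,p}(A,B)\triangleleft\cA_{\alpha,q}(A,B)$ holds for all positive
definite $A,B$ of all sizes if and only if the condition in the following table is satisfied.
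\begin{center}\small\rm
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$\triangleleft$ & $\cM=R$ & $\cM=SG$ & $\cM=\tSG$\\ \hline
$\le$, $\le_\chao$ & never & never & never\\ \hline
$\le_\near$ & never & $p\le\min\{1,q\}$ & $\alpha=\frac12$, $p\le\min\{1,q\}$\\ \hline
$\le_\lambda$ & $q\ge\alpha\beta p$ & $q\ge\max\{\alpha,\beta\}p$ & $\alpha\le\frac12$, $q\ge\beta p$\\ \hline
$\prec_{w\log}$, $\prec_w$ & $q\ge\alpha\beta p$ & $q\ge\max\{\alpha,\beta\}p$ & $q\ge\beta p$\\ \hline
$\le_\Tr$ & $q\ge\min\{1,\alpha\beta p\}$ & $q\ge\min\{1,\max\{\alpha,\beta\}p\}$ & $q\ge\min\{1,\beta p\}$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

The entries ``never'', and the exclusion of $\alpha\ne1/2$ for $\tSG$ in the near order, are due to Hiai
\cite[Theorems 4.8, 4.23, 4.32]{Hi1}. So are the lower bounds on $q$ in the last three rows, except for the trace
bound for $SG$. The main new points are that these bounds are sufficient, that $\tSG$ satisfies no entrywise
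eigenvalue inequality when $\alpha>1/2$, and that $p\le\min\{1,q\}$ is necessary for the near order.
The sufficiency of this last condition follows quickly from results of Gan and Huang \cite{GH} and of Ando and
Hiai \cite{AH}. Since $\alpha\beta\le1/4$, the theorem proves \eqref{F-1.3}, and it gives a larger range of
exponents when $\alpha\ne1/2$. The argument does not use Drury's theorem, and it gives a proof of
\eqref{F-1.2} in a few lines.

The paper is organized as follows. Section \ref{Sec-2} fixes the means and the orderings and lists the
known facts that we use. Section \ref{Sec-3} contains a variational criterion, which yields all our entrywise
eigenvalue inequalities, and the limiting computations behind the counterexamples. Sections
\ref{Sec-4.1}--\ref{Sec-4.3} treat $R_{\alpha,p}$, $SG_{\alpha,p}$ and $\tSG_{\alpha,p}$ in turn, including the
equality cases of the trace inequalities. Each ends with a table comparing the result with \cite{Hi1}.
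Section \ref{Sec-4.4} answers the questions on the quasi-harmonic mean raised in \cite[Section 5(4)]{Hi1}.
Section \ref{Sec-5} has some final remarks.

\section{Preliminaries}\label{Sec-2}

We denote by $\bM_n^{++}$ the set of positive definite $n\times n$ complex matrices. For $A\ge0$, $s(A)$ is the
support projection and $A^{-1}$ is the inverse taken on the support. Inner products are linear in the second
variable, and $|v\>\<v|$ is the matrix $vv^*$.

\subsection{Quasi matrix means}\label{Sec-2.1}

For $A,B>0$ let $A\#_\alpha B:=A^{1/2}(A^{-1/2}BA^{-1/2})^\alpha A^{1/2}$ and $\#:=\#_{1/2}$. Recall that $\#$ is
symmetric and monotone in each variable, and that $X=A^{-1}\#B$ is the unique positive definite solution
of $XAX=B$. The weighted spectral geometric mean \cite{FP,LL} and its variant from \cite{DTV} are
\begin{align*}
F_\alpha(A,B)&:=(A^{-1}\#B)^\alpha A(A^{-1}\#B)^\alpha,\\
\tF_\alpha(A,B)&:=(A^{-1}\#_\alpha B)^{1/2}A^{2\beta}(A^{-1}\#_\alpha B)^{1/2}.
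\end{align*}
Besides $\cA_{\alpha,p}$ and $R_{\alpha,p}$ we use, with the notation of \cite{Hi1},
\begin{align*}
SG_{\alpha,p}(A,B)&:=F_\alpha(A^p,B^p)^{1/p}, & \tSG_{\alpha,p}(A,B)&:=\tF_\alpha(A^p,B^p)^{1/p},\\
G_{\alpha,p}(A,B)&:=(A^p\#_\alpha B^p)^{1/p}, & \cH_{\alpha,p}(A,B)&:=(\beta A^{-p}+\alpha B^{-p})^{-1/p},
\end{align*}
and $LE_\alpha(A,B):=\exp(\beta\log A+\alpha\log B)$. Each mean extends to $A,B\ge0$ as the limit of its values
at $(A+\eps I,B+\eps I)$, where $s(A)\ge s(B)$ is assumed for $SG$ and $\tSG$ \cite[Proposition 2.2]{Hi1}.
This support condition is understood whenever these two means occur.

All the means are homogeneous of degree one in $(A,B)$. For $A,B>0$ we have
$\cH_{\alpha,p}(A,B)^{-1}=\cA_{\alpha,p}(A^{-1},B^{-1})$, while the other five means commute with inversion.
Also $\tF_{1/2}=F_{1/2}$ and $F_\alpha(A,B)=F_\beta(B,A)$. For $\cM\in\{R,SG,\tSG,G\}$,
\begin{align}\label{F-2.1}
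\cM_{\alpha,p}(A,B)=\cM_{\alpha,1}(A^p,B^p)^{1/p},\qquad
\cA_{\alpha,q}(A,B)=\cA_{\alpha,q/p}(A^p,B^p)^{1/p}.
\end{align}
Since $Y^{1/2}ZY^{1/2}$ and $Z^{1/2}YZ^{1/2}$ have the same eigenvalues,
\begin{align}\label{F-2.2}
\lambda(\tF_\alpha(A,B))=\lambda\bigl(A^{\frac12-\alpha}C^\alpha A^{\frac12-\alpha}\bigr),
\qquad C:=A^{1/2}BA^{1/2}.
\end{align}
Finally, for arbitrary $X,L>0$ the pair
\begin{align}\label{F-2.3}
A:=X^{-\alpha}LX^{-\alpha},\qquad B:=X^\beta LX^\beta
\end{align}
satisfies $XAX=B$, and hence $F_\alpha(A,B)=L$.

\subsection{Matrix order relations}\label{Sec-2.2}

For $Y,Z\in\bM_n^{++}$ we write
\begin{itemize}
\item $Y\le_\chao Z$ if $\log Y\le\log Z$;
\item $Y\le_\near Z$ if $Y\#Z^{-1}\le I$, or equivalently $Y^{-1}\#Z\ge I$ (the near order of \cite{DF});
\item $Y\le_\lambda Z$ if $\lambda_k(Y)\le\lambda_k(Z)$ for all $k$;
\item $Y\prec_{w\log}Z$ if $\prod_{i\le k}\lambda_i(Y)\le\prod_{i\le k}\lambda_i(Z)$ for all $k$, and
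$Y\prec_{\log}Z$ if in addition $\det Y=\det Z$;
\item $Y\prec_wZ$ if $\sum_{i\le k}\lambda_i(Y)\le\sum_{i\le k}\lambda_i(Z)$ for all $k$;
\item $Y\le_\Tr Z$ if $\Tr\,Y\le\Tr\,Z$.
\end{itemize}
For singular matrices we follow \cite[Section 2.2]{Hi1}. Only the first two definitions need a change; for
instance, $Y\le_\near Z$ then means $s(Y)\le s(Z)$ and $Y\#Z^{-1}\le I$. In the list
\[
\le,\quad\le_\chao,\quad\le_\near,\quad\le_\lambda,\quad\prec_{w\log},\quad\prec_w,\quad\le_\Tr
\]
each relation implies the next \cite[Proposition 2.4]{Hi1}.

An inequality $\cM\triangleleft\cN$ between means, written without variables, is asserted for all $A,B\ge0$ of all
sizes. When $\cN=\cA_{\alpha,q}$ or $\cM=\cH_{\alpha,q}$, it is enough to prove it for $A,B>0$
\cite[Theorem 2.6]{Hi1}. We use this reduction, and the following facts, throughout.

\begin{proposition}[\cite{Hi1}]\label{P-2.1}
Let $p,q>0$.
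\begin{itemize}
\item[(1)] $\cH_{\alpha,q}\le_\lambda LE_\alpha\le_\lambda\cA_{\alpha,q}\le_\lambda\cA_{\alpha,q'}$ if $q\le q'$.
\item[(2)] $\cH_{\alpha,q}\le_\lambda G_{\alpha,p}\le_\lambda\cA_{\alpha,q}$ if $p\le q$.
\item[(3)] $SG_{\alpha,p}\prec_{\log}R_{\alpha,p/\min\{\alpha,\beta\}}$ and
$\tSG_{\alpha,p}\prec_{\log}R_{\alpha,p/\alpha}$.
\item[(4)] If $q\ge1$, then $\Tr\,R_{\alpha,p}(A,B)\le\Tr\,\cA_{\alpha,q}(A,B)$ for $A,B\ge0$, with equality only
if $A=B$.
\end{itemize}
\end{proposition}

Parts (1) and (2) are \cite[Propositions 4.3, 4.6, 4.19]{Hi1} together with inversion. Part (3) is
\cite[Propositions 4.25(1), 4.33(1)]{Hi1}, and (4) is \cite[Propositions 4.11, 4.14]{Hi1}. We need the second
half of (3) also for $\alpha>1/2$. It follows for every $\alpha$ from \eqref{F-2.1}, \eqref{F-2.2} and Araki's
log-majorization $Y^{\alpha/2}C^\alpha Y^{\alpha/2}\prec_{\log}(Y^{1/2}CY^{1/2})^\alpha$ \cite{Ar}, taken with
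$Y=A^{(1-2\alpha)/\alpha}$.

\section{Some technical lemmas}\label{Sec-3}

\subsection{A variational criterion}\label{Sec-3.1}

As in \cite{Dr}, we shall normalize the $k$th eigenvalue of the geometric-type mean to be $1$. The next lemma
then bounds the $k$th eigenvalue of the arithmetic mean by means of pairs of test vectors. It is a form of
Anderson and Duffin's variational formula for the parallel sum \cite{AD}, combined with the min-max
principle.

\begin{lemma}\label{L-3.1}
Let $A,B\in\bM_n^{++}$ and $1\le k\le n$. Assume that there is a $k$-dimensional subspace $\cK$ of
$\bC^n\oplus\bC^n$ such that
\begin{align}\label{F-3.1}
\beta\<u,A^{-1}u\>+\alpha\<v,B^{-1}v\>\le\|\beta u+\alpha v\|^2,\qquad(u,v)\in\cK.
\end{align}
Then $\lambda_k(\beta A+\alpha B)\ge1$.
\end{lemma}

\begin{proof}
For $(u,v)\in\cK$ put $w:=\beta u+\alpha v$. If $w=0$, then $u=v=0$ by \eqref{F-3.1}. Hence the vectors $w$ form
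a $k$-dimensional subspace of $\bC^n$. Expanding $\|A^{1/2}w-A^{-1/2}u\|^2\ge0$ and
$\|B^{1/2}w-B^{-1/2}v\|^2\ge0$ gives
\[
\<w,Aw\>\ge2\Re\<w,u\>-\<u,A^{-1}u\>,\qquad\<w,Bw\>\ge2\Re\<w,v\>-\<v,B^{-1}v\>.
\]
Add these with the weights $\beta$ and $\alpha$. By \eqref{F-3.1},
$\<w,(\beta A+\alpha B)w\>\ge2\|w\|^2-\|w\|^2=\|w\|^2$. The min-max principle completes the proof.
\end{proof}

To verify \eqref{F-3.1} we use the scalar Young inequality in the form
\begin{align}\label{F-3.2}
Y^\gamma\le(1-\gamma)I+\gamma Y,\qquad Y>0,\quad0\le\gamma\le1.
\end{align}
The following consequence serves for both spectral geometric means.

\begin{lemma}\label{L-3.2}
Let $A,B\in\bM_n^{++}$ and $\Delta:=(\beta-\alpha)I+\alpha B-\beta A^{-1}$. If $\<u,\Delta u\>\ge0$ for all $u$
in a $k$-dimensional subspace $\cV$, then $\lambda_k(\beta A^\beta+\alpha B^\beta)\ge1$.
\end{lemma}

\begin{proof}
For $u\in\cV$ put $v:=Bu$. By \eqref{F-3.2} for $A^{-1}$ and $B^{-1}$ with $\gamma=\beta$,
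\begin{align*}
\beta\<u,A^{-\beta}u\>+\alpha\<v,B^{-\beta}v\>
&\le\alpha\beta\|u\|^2+\beta^2\<u,A^{-1}u\>+\alpha^2\|v\|^2+\alpha\beta\<u,Bu\>\\
&=\|\beta u+\alpha v\|^2-\beta\<u,\Delta u\>.
\end{align*}
Apply Lemma \ref{L-3.1} to $A^\beta,B^\beta$ and $\cK=\{(u,Bu):u\in\cV\}$.
\end{proof}

\subsection{Rank-one limits}\label{Sec-3.2}

\begin{lemma}\label{L-3.3}
Let $A>0$, let $v$ be a unit vector, and put $Q:=|v\>\<v|$ and $m(s):=\<v,A^sv\>$. As $B>0$ tends to $Q$, each
of the following means of $A,B$ tends to a rank-one matrix, with nonzero eigenvalue as indicated:
\begin{gather*}
R_{\alpha,p}:\ m(\beta p)^{1/p},\qquad SG_{\alpha,p}:\ m(p)^{\beta/p},\qquad
\tSG_{\alpha,p}:\ \bigl(m(p)^{-\beta}m(2\beta p)\bigr)^{1/p},\\
G_{\alpha,p}:\ m(-p)^{-\beta/p},\qquad\cH_{\alpha,p}:\ (\beta m(-p)+\alpha)^{-1/p}.
\end{gather*}
\end{lemma}

\begin{proof}
We may assume that $p=1$. The formulas defining the first four means are continuous in $B\ge0$, and so is
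$\cH_{\alpha,1}(A,B)=(\beta BA^{-1}+\alpha I)^{-1}B$. Put $B=Q$. The assertions for $R$ and $\cH$ are
immediate. The others follow from $QA^sQ=m(s)Q$ and
\[
A^{\pm1}\#_\gamma Q=m(\mp1)^{\gamma-1}Q,\qquad0<\gamma<1.
\]
The last identity holds because $(|w\>\<w|)^\gamma=\|w\|^{2\gamma-2}|w\>\<w|$.
\end{proof}

Except for the trace condition for $SG$, the necessary conditions in the next lemma are in \cite[Section 4]{Hi1}.
We derive them together, since the new one comes from the same computation.

\begin{lemma}\label{L-3.4}
Let $(\cM,\kappa)$ be one of $(R,\alpha\beta)$, $(SG,\max\{\alpha,\beta\})$ and $(\tSG,\beta)$.
\begin{itemize}
\item[(1)] If $\lambda_1(\cM_{\alpha,p}(A,B))\le\lambda_1(\cA_{\alpha,q}(A,B))$ for all $A,B\in\bM_2^{++}$, then
$q\ge\kappa p$.
\item[(2)] If $\Tr\,\cM_{\alpha,p}(A,B)\le\Tr\,\cA_{\alpha,q}(A,B)$ for all $A,B\in\bM_2^{++}$, then
$q\ge\min\{1,\kappa p\}$.
\end{itemize}
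\end{lemma}

\begin{proof}
Apply Lemma \ref{L-3.3} with $A=\diag(1,\eps)$ and $v=(\cos\theta,\sin\theta)$, where $\theta$ is small, and let
$\eps\searrow0$. Then $m(s)\to\cos^2\theta$ for all $s>0$. Hence the nonzero eigenvalue of
$\cM_{\alpha,p}(A,Q)$ tends to
\[
(\cos^2\theta)^{\gamma/p}=1-\frac\gamma p\,\theta^2+o(\theta^2),
\]
where $\gamma=1,\beta,\alpha$ for $\cM=R,SG,\tSG$ respectively. The matrix $\beta\,\diag(1,0)+\alpha Q$ has trace
$1$ and determinant $\alpha\beta\sin^2\theta$. So its eigenvalues are $1-\mu$ and $\mu$ with
$\mu=\alpha\beta\theta^2+o(\theta^2)$, and those of $\cA_{\alpha,q}(A,Q)$ tend to
\[
(1-\mu)^{1/q}=1-\frac{\alpha\beta}q\,\theta^2+o(\theta^2)\qquad\mbox{and}\qquad\mu^{1/q}.
\]
If $q<1$, then $\mu^{1/q}=o(\theta^2)$. Thus in (1), and in (2) with $q<1$, we obtain
$\gamma/p\ge\alpha\beta/q$. This is the assertion for $R$ and $\tSG$. For $SG$ it says $q\ge\alpha p$, and
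interchanging $(A,\beta)$ with $(B,\alpha)$ gives $q\ge\beta p$ as well.
\end{proof}

Most of the remaining counterexamples are built from one family. For $0<\eps<1$ set
\[
D_\eps:=\diag(1,\eps^{-1}),\qquad v_\eps:=\bigl(\sqrt{1-\eps},\sqrt\eps\,\bigr),\qquad Q_\eps:=|v_\eps\>\<v_\eps|.
\]
As $\eps\searrow0$,
\begin{align}\label{F-3.3}
m_\eps(s):=\<v_\eps,D_\eps^sv_\eps\>=1-\eps+\eps^{1-s}\longrightarrow
\begin{cases}1&\mbox{if $s<1$},\\2&\mbox{if $s=1$}.\end{cases}
\end{align}

\begin{lemma}\label{L-3.5}
Assume either that $\cM=\tSG$ and $\alpha>1/2$, or that $\cM=G$ and $q<p$. Then there are $A,B\in\bM_2^{++}$
such that $\lambda_1(\cH_{\alpha,q}(A,B))>\Tr\,\cM_{\alpha,p}(A,B)$.
\end{lemma}

\begin{proof}
Use Lemma \ref{L-3.3} with $v=v_\eps$. In the first case take $A=D_\eps^{1/p}$. The nonzero eigenvalues of the
limits of $\cH_{\alpha,q}$ and $\cM_{\alpha,p}$ are
\[
(\beta m_\eps(-q/p)+\alpha)^{-1/q}\qquad\mbox{and}\qquad\bigl(m_\eps(1)^{-\beta}m_\eps(2\beta)\bigr)^{1/p}.
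\]
In the second case take $A=D_\eps^{-1/p}$. They are then $(\beta m_\eps(q/p)+\alpha)^{-1/q}$ and
$m_\eps(1)^{-\beta/p}$. In both cases, by \eqref{F-3.3}, the first number tends to $1$ and the second to
$2^{-\beta/p}<1$. It remains to fix a small $\eps$ and take $B>0$ close to $Q_\eps$.
\end{proof}

\begin{lemma}\label{L-3.6}
Let $t>0$, and let $L_j,M_j>0$ satisfy $L_j^t\le_\near M_j^t$ for all $j$. Assume that $L_j^{-1}\to K$ and
$M_j^{-1}\to h|\xi\>\<\xi|$, where $h>0$ and $\|\xi\|=1$. Then $h^t\le\<\xi,K^t\xi\>$.
\end{lemma}

\begin{proof}
The assumption $M_j^t\#L_j^{-t}\ge I$ means that $(M_j^{-t/2}L_j^{-t}M_j^{-t/2})^{1/2}\ge M_j^{-t}$. In the limit
this gives $(h^t\<\xi,K^t\xi\>)^{1/2}\ge h^t$.
\end{proof}

\section{Exact ranges of the inequalities}\label{Sec-4}

In this section $p,q>0$ are arbitrary.

\subsection{$R_{\alpha,p}$ vs.\ $\cA_{\alpha,q}$}\label{Sec-4.1}

\begin{theorem}\label{T-4.1}
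The following conditions are equivalent:
\begin{itemize}
\item[(i)] $R_{\alpha,p}(A,B)\le_\lambda\cA_{\alpha,q}(A,B)$ for all $A,B\ge0$;
\item[(ii)] $\lambda_1(R_{\alpha,p}(A,B))\le\lambda_1(\cA_{\alpha,q}(A,B))$ for all $A,B\in\bM_2^{++}$;
\item[(iii)] $q\ge\alpha\beta p$.
\end{itemize}
Hence (iii) also characterizes $R_{\alpha,p}\prec_{w\log}\cA_{\alpha,q}$ and $R_{\alpha,p}\prec_w\cA_{\alpha,q}$.
\end{theorem}

\begin{proof}
(i)$\implies$(ii) is clear, and (ii)$\implies$(iii) is Lemma \ref{L-3.4}(1).

(iii)$\implies$(i).\enspace
By Proposition \ref{P-2.1}(1) we may assume that $q=\alpha\beta p$. Let $A,B>0$ and fix $k$. By homogeneity we
may assume that $\lambda_k(R_{\alpha,p}(A,B))=1$. Put $S:=A^{\beta p}$ and $T:=B^{\alpha p}$, so that
\[
A^q=S^\alpha,\qquad B^q=T^\beta,\qquad\lambda_k(T^{1/2}ST^{1/2})=1.
\]
Let $\cV$ be the image under $T^{1/2}$ of the span of the first $k$ eigenvectors of $T^{1/2}ST^{1/2}$. Then
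\[
\<v,T^{-1}v\>\le\<v,Sv\>,\qquad v\in\cV.
\]
For $v\in\cV$ put $u:=Sv$. By \eqref{F-3.2},
\begin{align*}
\beta\<u,S^{-\alpha}u\>&\le\beta^2\|u\|^2+\alpha\beta\<u,S^{-1}u\>=\beta^2\|u\|^2+\alpha\beta\<u,v\>,\\
\alpha\<v,T^{-\beta}v\>&\le\alpha^2\|v\|^2+\alpha\beta\<v,T^{-1}v\>\le\alpha^2\|v\|^2+\alpha\beta\<u,v\>.
\end{align*}
The right-hand sides add up to $\|\beta u+\alpha v\|^2$. Lemma \ref{L-3.1}, applied to $S^\alpha,T^\beta$ and
$\cK=\{(Sv,v):v\in\cV\}$, gives $\lambda_k(\beta A^q+\alpha B^q)\ge1$. That is,
$\lambda_k(\cA_{\alpha,q}(A,B))\ge1$.
\end{proof}

\begin{corollary}\label{C-4.2}
Let $a,b>0$. The inequality
\begin{align}\label{F-4.1}
s_k(A^aB^b)\le\lambda_k\Bigl(\frac{aA+bB}{a+b}\Bigr)^{a+b}
\end{align}
holds for all $A,B\ge0$ and all $k$ if and only if $2ab\le a+b$. In particular, Lin's conjecture \eqref{F-1.3}
is true.
\end{corollary}

\begin{proof}
Take $\alpha=b/(a+b)$, $p=2(a+b)$ and $q=1$ in Theorem \ref{T-4.1}. Then
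$\lambda_k(R_{\alpha,p}(A,B))=s_k(A^aB^b)^{1/(a+b)}$ and $\alpha\beta p=2ab/(a+b)$. Inequality \eqref{F-1.3} is
the case $a+b=2$, where $ab\le1$.
\end{proof}

\begin{theorem}\label{T-4.3}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Tr\,R_{\alpha,p}(A,B)\le\Tr\,\cA_{\alpha,q}(A,B)$ for all $A,B\ge0$;
\item[(ii)] the same holds for all $A,B\in\bM_2^{++}$;
\item[(iii)] $q\ge\min\{1,\alpha\beta p\}$.
\end{itemize}
Under these conditions, equality holds in (i) if and only if $A=B$.
\end{theorem}

\begin{proof}
The equivalence follows from Lemma \ref{L-3.4}(2), Theorem \ref{T-4.1} and Proposition \ref{P-2.1}(4). The last
of these also covers the equality case when $q\ge1$. Assume that $q\ge\alpha\beta p$ and that the traces are
equal. By Theorem \ref{T-4.1} the two means have the same eigenvalues, and hence the same rank. The rank of
$\cA_{\alpha,q}(A,B)$ is that of $s(A)\vee s(B)$, while the rank of $R_{\alpha,p}(A,B)$ exceeds neither that of
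$A$ nor that of $B$. Thus $s(A)=s(B)$, and we may assume that $A,B>0$. Comparing determinants gives
\[
\det(\beta A^q+\alpha B^q)=(\det A^q)^\beta(\det B^q)^\alpha.
\]
Since $\log\det$ is strictly concave, $A=B$. The converse is obvious.
\end{proof}

The table compares these results with \cite{Hi1}. For $\alpha=1/2$ the sufficiency was already available from
\cite{Dr}.
\begin{center}\small
\begin{tabular}{|c|l|l|}\hline
$R_{\alpha,p}\triangleleft\cA_{\alpha,q}$ & Exact cond. & Sufficient cond.\ in \cite{Hi1}\\ \hline
$\le_\lambda$, $\prec_{w\log}$, $\prec_w$ & $q\ge\alpha\beta p$ & $q\ge p/2$\\ \hline
$\le_\Tr$ & $q\ge\min\{1,\alpha\beta p\}$ & $q\ge\min\{1,p/2\}$\\ \hline
\end{tabular}
\end{center}

\subsection{$SG_{\alpha,p}$ vs.\ $\cA_{\alpha,q}$}\label{Sec-4.2}

Gan and Huang \cite{GH} compared $F_\alpha$ with the Wasserstein mean, and their results imply
$SG_{\alpha,p}\le_\lambda\cA_{\alpha,q}$ for $q\ge p$. The exact range is larger.

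\begin{theorem}\label{T-4.4}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $SG_{\alpha,p}(A,B)\le_\lambda\cA_{\alpha,q}(A,B)$ for all $A,B\ge0$ with $s(A)\ge s(B)$;
\item[(ii)] $\lambda_1(SG_{\alpha,p}(A,B))\le\lambda_1(\cA_{\alpha,q}(A,B))$ for all $A,B\in\bM_2^{++}$;
\item[(iii)] $q\ge\max\{\alpha,\beta\}p$.
\end{itemize}
Hence (iii) also characterizes $SG_{\alpha,p}\prec_{w\log}\cA_{\alpha,q}$ and
$SG_{\alpha,p}\prec_w\cA_{\alpha,q}$.
\end{theorem}

\begin{proof}
By Lemma \ref{L-3.4}(1), only (iii)$\implies$(i) needs a proof. Let $A,B>0$. By symmetry we may assume that
$\alpha\le1/2$. By \eqref{F-2.1} and Proposition \ref{P-2.1}(1) we may also assume that $p=1$ and $q=\beta$.
Put $X:=A^{-1}\#B$ and $L:=X^\alpha AX^\alpha$, and normalize so that $\lambda_k(L)=1$. We have
\[
B-2X+A^{-1}=(X-A^{-1})A(X-A^{-1})\ge0.
\]
Together with \eqref{F-3.2} for $\gamma=2\alpha$, this shows that the matrix $\Delta$ of Lemma \ref{L-3.2}
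satisfies
\[
\Delta\ge(1-2\alpha)I+2\alpha X-A^{-1}\ge X^{2\alpha}-A^{-1}=X^\alpha(I-L^{-1})X^\alpha.
\]
The quadratic form of $I-L^{-1}$ is nonnegative on a $k$-dimensional subspace, so the same is true of $\Delta$.
Lemma \ref{L-3.2} gives $\lambda_k(\cA_{\alpha,\beta}(A,B))\ge1$.
\end{proof}

\begin{corollary}\label{C-4.5}
We have $SG_{\alpha,p}\le_\Tr\cA_{\alpha,q}$ if and only if $q\ge\min\{1,\max\{\alpha,\beta\}p\}$. In this range
the two traces are equal if and only if $A=B$.
\end{corollary}

\begin{proof}
Necessity is Lemma \ref{L-3.4}(2). Put $p':=p/\min\{\alpha,\beta\}$, so that
$\alpha\beta p'=\max\{\alpha,\beta\}p$. Since $SG_{\alpha,p}\le_\Tr R_{\alpha,p'}$ by Proposition \ref{P-2.1}(3),
the rest follows from Theorem \ref{T-4.3}.
\end{proof}

We turn to the near order. The next theorem includes $F_{1/2}(A,B)\le_\near(A+B)/2$, which was asked in
\cite[Problem 4.31]{Hi1}. It also shows that the necessary condition of \cite[Theorem 4.24]{Hi1} is not
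sufficient in general.

\begin{theorem}\label{T-4.6}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $SG_{\alpha,p}(A,B)\le_\near\cA_{\alpha,q}(A,B)$ for all $A,B\ge0$ with $s(A)\ge s(B)$;
\item[(ii)] the same holds for all $A,B\in\bM_3^{++}$;
\item[(iii)] $p\le\min\{1,q\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $r:=q/p$ and $t:=1/p$, so that (iii) means $r\ge1$ and $t\ge1$. By \eqref{F-2.1}, the inequality holds on
$\bM_n^{++}$ if and only if, for all $A,B\in\bM_n^{++}$,
\begin{align}\label{F-4.2}
L^t\le_\near M^t,\qquad\mbox{where }L:=F_\alpha(A,B),\quad M:=(\beta A^r+\alpha B^r)^{1/r}.
\end{align}

(iii)$\implies$(i).\enspace
Let $X:=A^{-1}\#B$, and consider the Wasserstein mean $W:=(\beta I+\alpha X)A(\beta I+\alpha X)$. As in \cite{GH}
(see also \cite{HK}), we have $W=ZLZ$ with $Z:=\beta X^{-\alpha}+\alpha X^\beta\ge I$. As in \cite{BJL},
\[
\beta A+\alpha B-W=\alpha\beta(I-X)A(I-X)\ge0.
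\]
Moreover $M\ge\beta A+\alpha B$, because $x^{1/r}$ is operator concave. Hence
$L^{-1}\#M\ge L^{-1}\#W=Z\ge I$, that is, $L\#M^{-1}\le I$. The Ando--Hiai inequality \cite{AH} states that
$Y_1\#Y_2\le I$ implies $Y_1^t\#Y_2^t\le I$ for $t\ge1$. This gives \eqref{F-4.2}.

(i)$\implies$(ii) is clear.

(ii)$\implies$(iii).\enspace
Assume \eqref{F-4.2} on $\bM_3^{++}$. Taking direct sums with $1$, we have it on $\bM_2^{++}$ too. We specify
$A,B$ through $X,L$ as in \eqref{F-2.3}.

\medskip\noindent
{\it Step 1: $t\ge1$.}\enspace
Take $L:=D_\eps^{-1}$ and $X:=Q_\eps+x(I-Q_\eps)$, and let $x\to\infty$. Then
\[
A=X^{-\alpha}LX^{-\alpha}\to m_\eps(-1)Q_\eps,\qquad B^{-1}=X^{-\beta}L^{-1}X^{-\beta}\to m_\eps(1)Q_\eps.
\]
Therefore
\[
M^{-r}=(\beta B^{-r}A^r+\alpha I)^{-1}B^{-r}\to\bigl(\beta m_\eps(-1)^r+\alpha m_\eps(1)^{-r}\bigr)^{-1}Q_\eps,
\]
and Lemma \ref{L-3.6} yields
\[
\bigl(\beta m_\eps(-1)^r+\alpha m_\eps(1)^{-r}\bigr)^{-t/r}\le m_\eps(t).
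\]
If $t<1$, letting $\eps\searrow0$ gives $(\beta+\alpha2^{-r})^{-t/r}\le1$ by \eqref{F-3.3}, which is false.

\medskip\noindent
{\it Step 2: an auxiliary pair.}\enspace
Suppose from now on that $r<1$. We claim that there are $X_0,L_0\in\bM_2^{++}$ with $X_0\ge I$, and a unit
vector $\xi$ with $L_0\xi=\xi$, such that the associated pair $A_0,B_0$ in \eqref{F-2.3} satisfies
\begin{align}\label{F-4.3}
c:=\<\xi,(\beta A_0^r+\alpha B_0^r)\xi\><1.
\end{align}
Take $X_0:=D_\eps^{1/(2\beta)}$, $\xi:=v_\eps$ and $L_0:=Q_\eps+\tau(I-Q_\eps)$. As $\tau\searrow0$, $A_0$ and
$B_0$ tend to rank-one matrices, and $c$ tends to
\[
\beta\,m_\eps\Bigl(-\frac\alpha\beta\Bigr)^{r-1}m_\eps\Bigl(-\frac\alpha{2\beta}\Bigr)^2
+\alpha\,m_\eps(1)^{r-1}m_\eps\Bigl(\frac12\Bigr)^2.
\]
As $\eps\searrow0$ this tends to $\beta+\alpha2^{r-1}<1$. The claim follows, and we fix such $X_0,L_0,\xi$.

\medskip\noindent
{\it Step 3: adding a dimension.}\enspace
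We use a third dimension to make $M$ large on the orthogonal complement of a vector close to $\xi$. On
$\bC\oplus\bC^2$ put $X:=\frac12\oplus X_0$, and let $Y:=2X_0$. Let $\eta\in\bC^2$ be a unit vector orthogonal
to $\xi$. Since $Y^\beta-Y^{-\alpha}=Y^{-\alpha}(Y-I)$ is invertible, there is a $\zeta\in\bC^2$ with
$(Y^\beta-Y^{-\alpha})\zeta=\eta$. For $\theta>0$ define
\[
J_\theta(z\oplus y):=y-z\theta\zeta\quad(z\in\bC,\ y\in\bC^2),\qquad K_\theta:=J_\theta^*L_0^{-1}J_\theta,
\]
and
\[
S_\theta:=(X^\alpha K_\theta X^\alpha)^r,\qquad T_\theta:=(X^{-\beta}K_\theta X^{-\beta})^r.
\]
These three matrices have rank two. The kernels of $K_\theta$, $S_\theta$ and $T_\theta$ are spanned respectively
by
\[
1\oplus\theta\zeta,\qquad1\oplus\theta Y^{-\alpha}\zeta,\qquad1\oplus\theta Y^\beta\zeta.
\]
The last two vectors differ by $0\oplus\theta\eta$. So their orthogonal complement is the line spanned by
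$(-\theta\<Y^\beta\zeta,\xi\>)\oplus\xi$. Let $\xi_\theta$ be this vector normalized. It lies in the ranges of
both $S_\theta$ and $T_\theta$.

Fix $\theta$, take $L:=(K_\theta+\delta I)^{-1}$ in \eqref{F-2.3}, and let $\delta\searrow0$. Since $x^r$ is
operator monotone, $A^{-r}\searrow S_\theta$ and $B^{-r}\searrow T_\theta$. Hence
$M^{-r}=(\beta A^r+\alpha B^r)^{-1}$ decreases to some $N_\theta\ge0$. From $M^{-r}\le\beta^{-1}A^{-r}$ and
$M^{-r}\le\alpha^{-1}B^{-r}$ we see that $N_\theta$ vanishes on $\ker S_\theta$ and on $\ker T_\theta$. Thus
$N_\theta=n_\theta|\xi_\theta\>\<\xi_\theta|$ for some $n_\theta\ge0$.

For $S\ge0$ and $w$ in its range, $\<w,S^{-1}w\>=\sup_y\{2\Re\<w,y\>-\<y,Sy\>\}$. So $A^{-r}\ge S_\theta$ and
$B^{-r}\ge T_\theta$ imply that
\[
\<\xi_\theta,M^r\xi_\theta\>\le c_\theta:=\<\xi_\theta,(\beta S_\theta^{-1}+\alpha T_\theta^{-1})\xi_\theta\>.
\]
By the Cauchy--Schwarz inequality, $\<\xi_\theta,M^{-r}\xi_\theta\>\ge1/c_\theta$, and hence
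$n_\theta\ge1/c_\theta>0$. Lemma \ref{L-3.6} now gives
\begin{align}\label{F-4.4}
c_\theta^{-t/r}\le n_\theta^{t/r}\le\<\xi_\theta,K_\theta^t\xi_\theta\>.
\end{align}

Finally let $\theta\searrow0$. Then $\xi_\theta\to0\oplus\xi$ and
\[
K_\theta\to0\oplus L_0^{-1},\qquad S_\theta\to0\oplus A_0^{-r},\qquad T_\theta\to0\oplus B_0^{-r}.
\]
The limits still have rank two, so the generalized inverses converge and $c_\theta\to c$. Now \eqref{F-4.4}
becomes $c^{-t/r}\le\<\xi,L_0^{-t}\xi\>=1$, which contradicts \eqref{F-4.3}. Hence $r\ge1$.
\end{proof}

The comparison with \cite{Hi1} is as follows.
\begin{center}\small
\begin{tabular}{|c|l|l|}\hline
$SG_{\alpha,p}\triangleleft\cA_{\alpha,q}$ & Exact cond. & Sufficient cond.\ in \cite{Hi1}\\ \hline
$\le_\near$ & $p\le\min\{1,q\}$ & open\\ \hline
$\le_\lambda$ & $q\ge\max\{\alpha,\beta\}p$ & open for $\alpha\ne1/2$\\ \hline
$\prec_{w\log}$, $\prec_w$ & $q\ge\max\{\alpha,\beta\}p$ & $q\ge p/(2\min\{\alpha,\beta\})$\\ \hline
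$\le_\Tr$ & $q\ge\min\{1,\max\{\alpha,\beta\}p\}$ & $q\ge\min\{1,p/(2\min\{\alpha,\beta\})\}$\\ \hline
\end{tabular}
\end{center}

\subsection{$\tSG_{\alpha,p}$ vs.\ $\cA_{\alpha,q}$}\label{Sec-4.3}

For this mean the entrywise eigenvalue order and weak majorization have different ranges.

\begin{theorem}\label{T-4.7}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\tSG_{\alpha,p}(A,B)\le_\lambda\cA_{\alpha,q}(A,B)$ for all $A,B\ge0$ with $s(A)\ge s(B)$;
\item[(ii)] the same holds for all $A,B\in\bM_2^{++}$;
\item[(iii)] $\alpha\le1/2$ and $q\ge\beta p$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\implies$(ii) is clear.

(ii)$\implies$(iii).\enspace
Lemma \ref{L-3.4}(1) gives $q\ge\beta p$. If $\alpha>1/2$, Lemma \ref{L-3.5} provides $A,B\in\bM_2^{++}$ with
$\lambda_1(\cH_{\alpha,q}(A,B))>\lambda_1(\tSG_{\alpha,p}(A,B))$. Taking inverses gives
\[
\lambda_2(\cA_{\alpha,q}(A^{-1},B^{-1}))<\lambda_2(\tSG_{\alpha,p}(A^{-1},B^{-1})),
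\]
contrary to (ii).

(iii)$\implies$(i).\enspace
As before we may assume that $A,B>0$, $p=1$, $q=\beta$ and $\lambda_k(\tF_\alpha(A,B))=1$. Let
$C:=A^{1/2}BA^{1/2}$. Since $2\alpha-1\le0$, the function $x^{2\alpha-1}$ is convex, and its tangent at $1$ gives
\[
A^{2\alpha-1}\ge2\beta I-(1-2\alpha)A.
\]
Also $C^\alpha\le\beta I+\alpha C$ by \eqref{F-3.2}. Hence the matrix $\Delta$ of Lemma \ref{L-3.2} satisfies
\begin{align*}
A^{1/2}\Delta A^{1/2}&=(\beta I+\alpha C)-\bigl(2\beta I-(1-2\alpha)A\bigr)\\
&\ge C^\alpha-A^{2\alpha-1}
=A^{\alpha-\frac12}\bigl(A^{\frac12-\alpha}C^\alpha A^{\frac12-\alpha}-I\bigr)A^{\alpha-\frac12}.
\end{align*}
By \eqref{F-2.2} the quadratic form of the last matrix is nonnegative on a $k$-dimensional subspace. So is that
of $\Delta$, and Lemma \ref{L-3.2} gives $\lambda_k(\cA_{\alpha,\beta}(A,B))\ge1$.
\end{proof}

\begin{corollary}\label{C-4.8}
\begin{itemize}
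\item[(1)] Each of $\tSG_{\alpha,p}\prec_{w\log}\cA_{\alpha,q}$ and $\tSG_{\alpha,p}\prec_w\cA_{\alpha,q}$ holds if
and only if $q\ge\beta p$.
\item[(2)] $\tSG_{\alpha,p}\le_\Tr\cA_{\alpha,q}$ holds if and only if $q\ge\min\{1,\beta p\}$. In this range the
two traces are equal if and only if $A=B$.
\item[(3)] $\tSG_{\alpha,p}\le_\near\cA_{\alpha,q}$ holds if and only if $\alpha=1/2$ and $p\le\min\{1,q\}$.
\end{itemize}
\end{corollary}

\begin{proof}
In (1) and (2), necessity is Lemma \ref{L-3.4}. For the rest, combine
$\tSG_{\alpha,p}\prec_{\log}R_{\alpha,p/\alpha}$ from Proposition \ref{P-2.1}(3) with Theorems \ref{T-4.1} and
\ref{T-4.3}. The inequality in (3) fails for all $p,q$ when $\alpha\ne1/2$, by \cite[Theorem 4.32]{Hi1}. For
$\alpha=1/2$ it is the inequality of Theorem \ref{T-4.6}.
\end{proof}

This completes the proof of Theorem \ref{T-1.1}. The comparison with \cite{Hi1} is as follows.
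\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}\hline
$\tSG_{\alpha,p}\triangleleft\cA_{\alpha,q}$ & Exact cond. & Sufficient cond.\ in \cite{Hi1}\\ \hline
$\le_\near$ & $\alpha=1/2$, $p\le\min\{1,q\}$ & open for $\alpha=1/2$\\ \hline
$\le_\lambda$ & $\alpha\le1/2$, $q\ge\beta p$ & open for $\alpha\ne1/2$\\ \hline
$\prec_{w\log}$, $\prec_w$ & $q\ge\beta p$ & $q\ge p/(2\alpha)$\\ \hline
$\le_\Tr$ & $q\ge\min\{1,\beta p\}$ & $q\ge\min\{1,p/(2\alpha)\}$\\ \hline
\end{tabular}
\end{center}

\subsection{$\cH_{\alpha,q}$ vs.\ the other means}\label{Sec-4.4}

Let $\cM$ be of geometric type and $\triangleleft\in\{\le,\le_\chao,\le_\near,\le_\lambda\}$. By inversion,
$\cH_{\alpha,q}\triangleleft\cM_{\alpha,p}$ is equivalent to $\cM_{\alpha,p}\triangleleft\cA_{\alpha,q}$
\cite[Remark 2.7(3)]{Hi1}. The weaker orderings are not reversed by inversion, and they were left aside in
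\cite{Hi1}. For them, known log-majorizations give the positive results and Lemma \ref{L-3.5} gives the
negative ones.

\begin{theorem}\label{T-4.9}
Let $\triangleleft\in\{\prec_{w\log},\prec_w,\le_\Tr\}$.
\begin{itemize}
\item[(1)] $\cH_{\alpha,q}\triangleleft LE_\alpha$, $\cH_{\alpha,q}\triangleleft R_{\alpha,p}$ and
$\cH_{\alpha,q}\triangleleft SG_{\alpha,p}$ hold for all $p,q$.
\item[(2)] $\cH_{\alpha,q}\triangleleft\tSG_{\alpha,p}$ holds if and only if $\alpha\le1/2$.
\item[(3)] $\cH_{\alpha,q}\triangleleft G_{\alpha,p}$ holds if and only if $p\le q$.
\end{itemize}
\end{theorem}

\begin{proof}
We have
\[
\cH_{\alpha,q}\le_\lambda LE_\alpha\prec_{\log}R_{\alpha,p}\prec_{\log}SG_{\alpha,p}.
\]
The first relation is Proposition \ref{P-2.1}(1). The second follows from \cite{Ar} and the Lie--Trotter
formula. The third is due to Gan and Tam \cite{GT}; see \cite[Theorem 3.1(g)]{Hi2}. This proves (1). Necessity
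in (2) and (3) is Lemma \ref{L-3.5}, and sufficiency in (3) is Proposition \ref{P-2.1}(2).

Sufficiency in (2) follows from $R_{\alpha,p}\prec_{\log}\tSG_{\alpha,p}$ for $\alpha\le1/2$, which is a result of
Hiai (\cite[Remark 4.34]{Hi1}, \cite{Hi2}). We include a proof. By the above we may assume that $\alpha<1/2$, and
by \eqref{F-2.1} that $p=1$. Both means are homogeneous, commute with antisymmetric tensor powers, and have the
same determinant. So it suffices to show that $\tF_\alpha(A,B)\le I$ implies $B^\alpha\le A^{-\beta}$. By
\eqref{F-2.2} the assumption says that $T:=C^\alpha\le S:=A^{2\alpha-1}$. Furuta's inequality \cite{Fu} states
that $0<T\le S$ implies
\[
(S^{s/2}T^aS^{s/2})^{1/b}\le S^{(a+s)/b}\qquad\mbox{if $a,s\ge0$, $b\ge1$ and $(1+s)b\ge a+s$}.
\]
With $a=b=1/\alpha$ and $s=1/(1-2\alpha)$ this is $B^\alpha\le A^{-\beta}$.
\end{proof}

The last theorem answers the open problem in \cite[Section 5(4)]{Hi1}. The case $\alpha=1/2$ is contained in
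the work of Audenaert and Hiai \cite{AuHi}.

\begin{theorem}\label{T-4.10}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\cH_{\alpha,p}(A,B)\le\cA_{\alpha,q}(A,B)$ for all $A,B\ge0$;
\item[(ii)] the same holds for all $A,B\in\bM_3^{++}$;
\item[(iii)] $p\ge1$ and $q\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
Under (iii), operator concavity of $x^{1/p}$ and $x^{1/q}$ gives
$\cH_{\alpha,p}\le\cH_{\alpha,1}\le\cA_{\alpha,1}\le\cA_{\alpha,q}$. So (iii)$\implies$(i)$\implies$(ii).

Assume (ii). Inversion shows that (ii) is symmetric in $p$ and $q$, so it suffices to prove that $q\ge1$. For
$E\in\bM_2^{++}$, $z\in\bC^2$ and $\theta>0$ put
\[
\Gamma_\theta(E,z):=\begin{bmatrix}\theta^{-2}&\theta^{-1}z^*\\\theta^{-1}z&E+zz^*\end{bmatrix}\in\bM_3^{++}.
\]
Then
\[
\Gamma_\theta(E,z)^{-1}=\begin{bmatrix}\theta^2(1+z^*E^{-1}z)&-\theta z^*E^{-1}\\-\theta E^{-1}z&E^{-1}\end{bmatrix}
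\to0\oplus E^{-1}\quad\mbox{as $\theta\searrow0$}.
\]
Take $A^q:=\Gamma_\theta(E,0)$ and $B^q:=\Gamma_\theta(E,z)$. Then
$\beta A^q+\alpha B^q=\Gamma_\theta(E+\alpha\beta zz^*,\alpha z)$, so that as $\theta\searrow0$,
\begin{align*}
\cH_{\alpha,p}(A,B)^{-1}&=\cA_{\alpha,p}(A^{-1},B^{-1})\to0\oplus E^{-1/q},\\
\cA_{\alpha,q}(A,B)^{-1}&\to0\oplus(E+\alpha\beta zz^*)^{-1/q}.
\end{align*}
Hence (ii) implies $E^{1/q}\le(E+\alpha\beta zz^*)^{1/q}$ for all $E$ and $z$. Every positive semidefinite matrix
is a sum of matrices of the form $zz^*$, so $x^{1/q}$ is monotone on $\bM_2^{++}$. Its Loewner matrix at the
points $1$ and $x$ is then positive semidefinite (see \cite[Chapter V]{Bh}). If $q<1$, this matrix tends to
$\left[\begin{smallmatrix}1/q&1\\1&0\end{smallmatrix}\right]$ as $x\searrow0$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{Sec-5}

(1)\enspace
Together with \cite[Sections 4.1, 4.2, 4.4]{Hi1}, the results above determine the range of every inequality
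$\cM_{\alpha,p}\triangleleft\cA_{\alpha,q}$ considered in that paper. For $R_{\alpha,p}$ and $SG_{\alpha,p}$, all
the eigenvalue inequalities in all dimensions hold as soon as the one for the largest eigenvalue holds for
$2\times2$ matrices. In particular, $R_{\alpha,p}\le_\lambda\cA_{\alpha,q}$ and
$R_{\alpha,p}\prec_w\cA_{\alpha,q}$ are equivalent, as asked in \cite[Problem 4.15]{Hi1}. For $\tSG_{\alpha,p}$
with $\alpha>1/2$, the smallest eigenvalue is an obstruction for all $p,q$.

(2)\enspace
Inequality \eqref{F-4.1} remains true for positive compact operators on a Hilbert space when $2ab\le a+b$.
Indeed, such operators are norm limits of positive operators of finite rank, and both sides of \eqref{F-4.1}
are norm continuous.

(3)\enspace
Step 3 of the proof of Theorem \ref{T-4.6} and the proof of Theorem \ref{T-4.10} use $3\times3$ matrices. All
our other counterexamples are $2\times2$. We have not determined the ranges of these two inequalities when
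only $2\times2$ matrices are allowed.

\begin{thebibliography}{99}

\bibitem{AD}
W. N. Anderson, Jr. and R. J. Duffin, Series and parallel addition of matrices, {\it J. Math. Anal. Appl.}
{\bf 26} (1969), 576--594.

\bibitem{An}
T. Ando, Matrix Young inequalities, {\it Oper. Theory Adv. Appl.} {\bf 75} (1995), 33--38.

\bibitem{AH}
T. Ando and F. Hiai, Log majorization and complementary Golden--Thompson type inequalities,
{\it Linear Algebra Appl.} {\bf 197/198} (1994), 113--131.

\bibitem{Ar}
H. Araki, On an inequality of Lieb and Thirring, {\it Lett. Math. Phys.} {\bf 19} (1990), 167--170.

\bibitem{AuHi}
K. M. R. Audenaert and F. Hiai, On matrix inequalities between the power means: counterexamples,
{\it Linear Algebra Appl.} {\bf 439} (2013), 1590--1604.

\bibitem{Bh}
R. Bhatia, {\it Matrix Analysis}, Springer, New York, 1997.

\bibitem{BJL}
R. Bhatia, T. Jain and Y. Lim, On the Bures--Wasserstein distance between positive definite matrices,
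{\it Expo. Math.} {\bf 37} (2019), 165--191.

\bibitem{BK}
R. Bhatia and F. Kittaneh, Notes on matrix arithmetic-geometric mean inequalities,
{\it Linear Algebra Appl.} {\bf 308} (2000), 203--211.

\bibitem{DTV}
T. H. Dinh, T.-Y. Tam and T. D. Vuong, A new weighted spectral geometric mean and properties,
{\it Electron. J. Linear Algebra} {\bf 40} (2024).

\bibitem{Dr}
S. W. Drury, On a question of Bhatia and Kittaneh, {\it Linear Algebra Appl.} {\bf 437} (2012), 1955--1960.

\bibitem{DF}
R. Dumitru and J. A. Franco, Near order and metric-like functions on the cone of positive definite matrices,
{\it Positivity} {\bf 28} (2024).

\bibitem{FP}
M. Fiedler and V. Pt\'ak, A new positive definite geometric mean of two positive definite matrices,
{\it Linear Algebra Appl.} {\bf 251} (1997), 1--20.

\bibitem{Fu}
T. Furuta, $A\ge B\ge0$ assures $(B^rA^pB^r)^{1/q}\ge B^{(p+2r)/q}$ for $r\ge0$, $p\ge0$, $q\ge1$ with
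$(1+2r)q\ge p+2r$, {\it Proc. Amer. Math. Soc.} {\bf 101} (1987), 85--88.

\bibitem{GH}
L. Gan and H. Huang, Order relations of the Wasserstein mean and the spectral geometric mean,
{\it Electron. J. Linear Algebra} {\bf 40} (2024).

\bibitem{GT}
L. Gan and T.-Y. Tam, Inequalities and limits of weighted spectral geometric mean,
{\it Linear Multilinear Algebra} {\bf 72} (2024), 261--282.

\bibitem{Hi1}
F. Hiai, Various inequalities between quasi-arithmetic mean and quasi-geometric type means for matrices,
arXiv:2508.20309.

\bibitem{Hi2}
F. Hiai, Log-majorizations between quasi-geometric type means for matrices, arXiv:2510.04691.

\bibitem{HK}
J. Hwang and S. Kim, Near-order relation of power means, arXiv:2407.07438.

\bibitem{KA}
F. Kubo and T. Ando, Means of positive linear operators, {\it Math. Ann.} {\bf 246} (1980), 205--224.

\bibitem{LL}
H. Lee and Y. Lim, Metric and spectral geometric means on symmetric cones, {\it Kyungpook Math. J.}
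{\bf 47} (2007), 133--150.

\bibitem{Li}
M. Lin, On Drury's solution of Bhatia \& Kittaneh's question, {\it Linear Algebra Appl.} {\bf 528} (2017),
33--39; arXiv:1601.05525.

\end{thebibliography}

\end{document}
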